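\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ulb}{{\underline\lambda}}
\newcommand{\ulm}{{\underline\mu}}
\newcommand{\ulw}{{\underline w}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
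\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\Tst}{\operatorname{T}_{\mathrm{st}}}

\title[Extremal vectors and intertwining operators]{Extremal vectors and the arithmetic of intertwining operators for complex reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group. Consider the standard intertwining operator on a representation induced from an essentially tempered cohomological representation of a maximal Levi subgroup. Raghuram and Zou proved that, under a criticality hypothesis, this operator is holomorphic and invertible at the point of evaluation, and that on prescribed generators of bottom-degree cohomology it is a rational multiple of a product of ratios of local $L$-factors. We give a short proof of their theorem. Each generator is determined by an extremal weight vector for a maximal compact subgroup, so the operator can be computed on the cocycle itself. The proof also shows that the rational multiple is $\pm1$.
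\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

To deduce rationality results for special values of $L$-functions from Eisenstein cohomology, one has to know how the archimedean intertwining operator acts on cohomology. At a complex place this question goes back to Harder's work on $\GL_2$ \cite{harder}. It was treated for $\GL_N$ by Raghuram \cite{raghuram} and for $G_2$ by HosseiniJafari \cite{farid-g2}. Raghuram and Zou \cite{RZ} recently settled it for all maximal parabolic subgroups of all complex reductive groups. {\it Our aim is to prove their theorem by a direct calculation with cocycles.}

\medskip

Let $P=L_PN_P$ be a maximal parabolic subgroup of a connected complex reductive group $G$, and let $\tau$ be an irreducible essentially tempered cohomological representation of $L_P$. The standard operator $\Tst(s)$ goes from $I(\tau,s)$ to a representation induced from the associate parabolic. At the point of evaluation $s_0$, its source and target are principal series $I(\chi)$ and $I(\tilde\chi)$. Suppose that $js_0$ and $1+js_0$ are critical for each Langlands--Shahidi factor $L_\C(s,\tau,r_j)$. Then both principal series have one-dimensional cohomology in the bottom degree, with generators $[J_\chi]$ and $[J_{\tilde\chi}]$ defined by Kostant's cocycles. Theorem~\ref{thm:main} says that $\Tst(s_0)$ is an isomorphism of irreducible representations and that
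\begin{equation}\label{eq:intro}
 \Tst^\bullet(s_0)[J_\chi]
 =\pm\left(\prod_j\frac{L_\C(js_0,\tau,r_j)}{L_\C(1+js_0,\tau,r_j)}\right)[J_{\tilde\chi}].
\end{equation}
This is \cite[Theorem~8.3]{RZ}, with the same hypotheses and normalizations, except that the constant there is an unspecified element of $\Q^\times$.

\medskip

The proof in \cite{RZ} constructs explicit cohomology classes for $\SL_2(\C)$. For each simple reflection it then computes the cohomology of $G$ in stages, and checks that the resulting comparison with $\SL_2(\C)$ respects both the rational structures and the operators \cite[\S\S8.3--8.5]{RZ}. We replace all of this by one observation. Let $C$ be a maximal compact subgroup of $G$. A relative cochain of a principal series is determined by its value at the identity, which is a weight vector in a finite-dimensional representation of $C$ depending only on the coefficient system. For the prescribed generators, these values are {\it extremal} vectors, and they form one orbit of the Weyl group, up to sign. On an extremal vector, the operator attached to $w$ acts as the Weyl representative $\dot w$ times a Gindikin--Karpelevich product. This gives \eqref{eq:intro} as an equality of cocycles. We need no comparison of cohomology groups and no rational forms, and we use neither Delorme's lemma nor Kostant's theorem. The representation theory that we quote is classical and is listed in \S\ref{sec:facts}; \cite{RZ} relies on the same background. No result of \cite{RZ} is assumed.

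\medskip

Several ingredients are not new. The action of intertwining operators on compact types of complex groups was computed by Zhelobenko and Duflo (see \cite[Chapter~III]{duflo}), and Proposition~\ref{prop:extremal} is the easiest case of that computation, which we prove in full. The use of extremal weights to locate cohomology comes from Kostant \cite{kostant} and Vogan--Zuckerman \cite{VZ}. Cartan components are used in \cite{certain} to study cohomological intertwining operators for degenerate principal series of $\GL_n(\C)$. Our proof of Lemma~\ref{lem:comb} is a condensed form of the one in \cite[Lemma~7.15]{RZ}; that lemma was found independently, with a converse, in \cite{farid-comb}. The pole argument in \S\ref{sec:regularity} is applied to $\SL_2(\C)$ in \cite[\S8.4]{RZ}, and we apply it to $G$ directly. Our contribution is Lemma~\ref{lem:generators}, which identifies the prescribed generators for all $G$ at once, and the resulting proof.

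\medskip

Finally, the introduction of \cite{RZ} records Harder's hope, prompted by questions about congruences, that the rational constant has a simple form. For complex groups and the generators of \cite{RZ}, formula \eqref{eq:intro} confirms this. We do not consider real places.

\section{\bf Preliminaries}

\subsection{Basic notations}
Let $G$ be a connected complex reductive group, regarded as a real Lie group, with center $Z$ and derived group $G^1$. Fix a Borel subgroup $B=TN$. Let $\Lambda$ be the lattice of holomorphic algebraic characters of $T$, let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $\rho$ be the half-sum of $\Phi^+$. Let $W$ be the Weyl group and $w_G$ its longest element. Put
\[
 q_0=q_0(G)=\#\Phi^+,\qquad \Phi(w)=\{\beta\in\Phi^+:w\beta<0\}\quad(w\in W).
\]
The Lie algebras of $G,T,Z$ are $\g_0,\ft_0,\fz_0$; they are complex vector spaces. The complexifications of the real Lie algebras of $G,B,T,N$ are $\g,\fb,\ft,\fn$. Thus $\g=\g_0\oplus\overline{\g_0}$, with $X\in\g_0$ embedded as $(X,\overline X)$.

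\subsection{Pinnings and rank-one homomorphisms}\label{sec:pinning}
Fix a Chevalley system $(X_\beta)_{\beta\in\Phi}$ in $\g_0$ and a Cartan involution $\theta$ preserving $\ft_0$, with $\theta X_\beta=-X_{-\beta}$. Let $C$ be the corresponding maximal compact subgroup, and put $K=CZ$ and $T_c=T\cap C$. Then $G=BC$ and $B\cap C=T_c$. We identify the character group of $T_c$ with $\Lambda$.

For a simple root $\alpha$, let $\varphi_\alpha:\SL_2(\C)\to G$ be the homomorphism whose differential sends $E_{12},E_{21}$ to $X_\alpha,X_{-\alpha}$. It maps $\SU(2)$ into $C$. Put
\[
 x_\alpha(u)=\varphi_\alpha\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
 \dot s_\alpha=\varphi_\alpha\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For $w\in W$, let $\dot w\in C$ be the product of the $\dot s_\alpha$ along any reduced expression. These representatives satisfy \cite{tits}
\begin{equation}\label{eq:tits}
 \operatorname{Ad}(\dot w)X_\beta=\pm X_{w\beta},\qquad
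 \dot w_1\dot w_2=(w_1w_2)^{\textstyle\cdot}\,t\quad\text{with }t\in T,\ t^2=1.
\end{equation}
Each root subgroup $\{\exp(uX_\beta):u\in\C\}$ carries the measure $du$ equal to twice Lebesgue measure.

\subsection{Finite-dimensional representations and principal series}
For a pair $\ulb=(\lambda,\lambda')$ of dominant elements of $\Lambda$, put $V_\ulb=V_\lambda\otimes\overline{V_{\lambda'}}$, where $V_\lambda$ is the irreducible holomorphic representation of highest weight $\lambda$. Fix a highest-weight vector $v_\lambda\otimes\overline{v_{\lambda'}}$.

A smooth character $\eta$ of $T$ has a differential $d\eta=(\nu,\nu')$, with $\nu,\nu'\in\Lambda\otimes\C$, and its restriction to $T_c$ is $\nu-\nu'\in\Lambda$. The {\it exponents} of $\eta$ along a root $\beta$ are defined by
\[
 \eta(\beta^\vee(z))=z^{p_\beta}\bar z^{\,p'_\beta},\qquad
 p_\beta=\langle\nu,\beta^\vee\rangle,\quad p'_\beta=\langle\nu',\beta^\vee\rangle.
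\]
For $\gamma\in\Lambda\otimes\R$ and $s\in\C$, let $|\gamma|^s$ be the character with differential $(s\gamma,s\gamma)$; it is trivial on $T_c$. The square root of the modulus character of $B$ is $\delta_B^{1/2}=|\rho|^1$.

The principal series $I(\eta)$ is the space of smooth functions on $G$ with $f(bg)=(\delta_B^{1/2}\eta)(b)f(g)$ for $b\in B$, under right translation. Its infinitesimal character is represented by $d\eta$. For $w\in W$, the standard operator $\T_w(\eta):I(\eta)\to I({}^w\eta)$ is
\begin{equation}\label{eq:integral}
 (\T_w(\eta)f)(g)=\int_{N\cap\dot w\bar N\dot w^{-1}}f(\dot w^{-1}ug)\,du,
\end{equation}
where $\bar N$ is opposite to $N$ and $du$ is the product of the measures on root subgroups.

\subsection{Classical facts}\label{sec:facts}
We quote the following results.
\begin{enumerate}
\item[(A)] If there is no root $\beta$ for which $p_\beta$ and $p'_\beta$ are both positive integers, then $I(\eta)$ is irreducible. See \cite[\S I.4]{duflo} or \cite[Theorems~1.1 and~6.19]{SV}.

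\item[(B)] An irreducible representation of $G$ that is tempered on $G^1$ is isomorphic to $I(\eta)$ for some $\eta$ unitary on $T\cap G^1$, and $\eta$ may be replaced by any $W$-conjugate. See \cite[Theorem~8.53]{knapp} and \cite[\S I.4]{duflo}.

\item[(C)] If $\pi$ is irreducible admissible and $H^\bullet(\g,K;\pi\otimes V_\ulb)\ne0$, then $\pi$ has the infinitesimal character of the dual of $V_\ulb$. This is Wigner's lemma \cite[I.5.3]{BW} for $G^1$, together with the fact that $Z\subset K$ must act trivially on $\pi\otimes V_\ulb$.

\item[(D)] The integral \eqref{eq:integral} converges absolutely if $\operatorname{Re}(p_\beta+p'_\beta)>0$ for all $\beta\in\Phi(w)$. In this range, $\T_w(\eta)=\T_{w_1}({}^{w_2}\eta)\T_{w_2}(\eta)$ whenever $w=w_1w_2$ and the lengths add. Now let $\eta$ be arbitrary, and suppose $\langle\gamma,\beta^\vee\rangle>0$ for all $\beta\in\Phi(w)$. After restriction of functions to $C$, the family $\T_w(\eta|\gamma|^s)$ extends to a meromorphic family, for $s\in\C$, of continuous operators between fixed spaces of smooth functions. Its poles have finite order. See \cite{KS} and \cite[\S10.1]{wallach}.
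\end{enumerate}

\section{\bf Cohomological representations and criticality}

\subsection{The inducing data and the point of evaluation}\label{sec:data}
Let $P=L_PN_P$ be the standard maximal parabolic that omits the simple root $\alpha_P$. Write $W_L,w_L,\rho_L$ for the Weyl group, longest element and half-sum of $L_P$. Let $\Phi(P)$ be the set of roots in $N_P$, and put
\[
 \rho_P=\rho-\rho_L,\qquad s_0=-\langle\rho_P,\alpha_P^\vee\rangle,\qquad
 \gamma_P=-\rho_P/s_0,\qquad w_P=w_Gw_L.
\]
Then $\Phi(w_P)=\Phi(P)$. The weight $\gamma_P$ is fixed by $W_L$, and $\langle\gamma_P,\beta^\vee\rangle$ is a positive integer for $\beta\in\Phi(P)$.

Let $\tau$ be an irreducible essentially tempered representation of $L_P$. Assume that it is cohomological, in the sense of (C) for $L_P$, with respect to the algebraic representation of $L_P$ of highest weight $\ulm=(\mu,\mu')\in\Lambda\oplus\Lambda$. Here $\mu$ and $\mu'$ include their central components.

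\begin{lemma}\label{lem:tau}
The representation $\tau$ is the principal series of $L_P$ attached to the character $\chi_\ulm$ with
\[
 d\chi_\ulm=\bigl(-w_L(\mu+\rho_L),\,-(\mu'+\rho_L)\bigr).
\]
Along each root of $L_P$, the two exponents of $\chi_\ulm$ are nonzero and have sum zero.
\end{lemma}

\begin{proof}
By (B), $\tau$ is a principal series of $L_P$ with parameter $(\nu,\nu')$, where $\nu+\nu'$ is purely imaginary on the coroots of $L_P$. By (C), $-\nu\in W_L(\mu+\rho_L)$ and $-\nu'\in W_L(\mu'+\rho_L)$. So $\nu$ and $\nu'$ are real and $L_P$-regular, and $\nu+\nu'$ vanishes on the coroots of $L_P$. Conjugate by $W_L$ so that $\nu'=-(\mu'+\rho_L)$. Then $\nu$ is $L_P$-dominant, and hence equals $-w_L(\mu+\rho_L)$.
\end{proof}

Put $\chi_s=\chi_\ulm|\gamma_P|^s$. By induction in stages, the normalized induced representation $I(\tau,s)=\Ind_P^G(\tau\otimes|\gamma_P|^s)$ is $I(\chi_s)$. As in \cite[\S8.1]{RZ}, we set
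\[
 \Tst(s)=\T_{w_P}(\chi_s),\qquad \chi=\chi_{s_0},\qquad\tilde\chi={}^{w_P}\chi.
\]
Thus $\Pi=I(\chi)$ is the unnormalized induction of $\tau$, and $\widetilde\Pi=I(\tilde\chi)$ is $\Ind_Q^G({}^{w_P}\tau\otimes\delta_Q^{1/2})$, where $Q$ is the associate of $P$. Since $s_0\gamma_P=-\rho_P$ is fixed by $w_L$,
\begin{equation}\label{eq:xi}
 d\chi=(\xi,\xi'):=\bigl(-w_L(\mu+\rho),\,-(\mu'+\rho)\bigr).
\end{equation}
In particular, all exponents of $\chi$ are integers.

\subsection{Local factors and criticality}
For a character $\psi(z)=z^p\bar z^{\,p'}$ of $\C^\times$, put
\[
 A(\psi)=\tfrac12\bigl(p+p'+|p-p'|\bigr),\qquad
 L_\C(s,\psi)=\Gamma_\C(s+A(\psi)),
\]
where $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. For real exponents, $A(\psi)=\max(p,p')$. The functional equation of $\Gamma$ gives
\begin{equation}\label{eq:ratio}
 L_\C(0,\psi)/L_\C(1,\psi)=2\pi/A(\psi).
\end{equation}
Let $\Phi_j(P)=\{\beta\in\Phi(P):\langle\gamma_P,\beta^\vee\rangle=j\}$. The coroots of these roots are the weights of the $j$-th Langlands--Shahidi representation $r_j$ of the dual Levi subgroup \cite{shahidi}. Accordingly,
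\[
 L_\C(s,\tau,r_j)=\prod_{\beta\in\Phi_j(P)}L_\C(s,\chi_\ulm\circ\beta^\vee),
\]
and $L_\C(s,\tau,r_j^\vee)$ is the same product for $\chi_\ulm^{-1}$. For $\beta\in\Phi_j(P)$ we have $\chi(\beta^\vee(z))=\chi_\ulm(\beta^\vee(z))(z\bar z)^{js_0}$. Therefore
\begin{equation}\label{eq:shift}
\begin{aligned}
 L_\C(s+js_0,\tau,r_j)&=\prod_{\beta\in\Phi_j(P)}L_\C(s,\chi\circ\beta^\vee),\\
 L_\C(s-js_0,\tau,r_j^\vee)&=\prod_{\beta\in\Phi_j(P)}L_\C(s,\chi^{-1}\circ\beta^\vee).
\end{aligned}
\end{equation}

\begin{defn}[\bf Hyper-criticality]
Following \cite[Definition~5.8]{RZ}, we call $s_0$ {\it hyper-critical} if, for every $j$, both $L_\C(u,\tau,r_j)$ and $L_\C(1-u,\tau,r_j^\vee)$ are finite at $u=js_0$ and at $u=1+js_0$. (The integrality condition in that definition holds automatically here, by \eqref{eq:xi}.)
\end{defn}

\subsection{The combinatorial lemma}
Given a dominant integral $\ulb$ and $y\in W$, let $\eta_y$ be the character of $T$ with
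\begin{equation}\label{eq:eta}
 d\eta_y=-\bigl(yw_G(\lambda+\rho),\ y(\lambda'+\rho)\bigr).
\end{equation}
It exists because $d\eta_y+(\rho,\rho)\in\Lambda\oplus\Lambda$. Clearly ${}^w\eta_y=\eta_{wy}$. Along every root, the two exponents of $\eta_y$ are nonzero integers of opposite signs. By (A), {\it every $I(\eta_y)$ is irreducible.}

\begin{lemma}[\bf Combinatorial lemma]\label{lem:comb}
If $s_0$ is hyper-critical, there are a unique $y\in W$ and a unique dominant integral $\ulb$ such that $\chi=\eta_y$.
\end{lemma}

\begin{proof}
Let $p_\beta,p'_\beta\in\Z$ be the exponents of $\chi$. Both products in \eqref{eq:shift} are finite at $s=0$, and $\Gamma_\C$ has no zeros. Hence $\max(p_\beta,p'_\beta)>0$ and $\max(-p_\beta,-p'_\beta)>0$ for $\beta\in\Phi(P)$; that is, $p_\beta p'_\beta<0$. The same inequality holds for the roots of $L_P$ by Lemma~\ref{lem:tau}. So $\xi$ and $-\xi'$ lie in a common open Weyl chamber, and there is a unique $y$ for which $y^{-1}\xi$ and $-y^{-1}\xi'$ are strictly dominant. Define $\ulb$ by
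\[
 \lambda+\rho=-w_Gy^{-1}\xi,\qquad\lambda'+\rho=-y^{-1}\xi'.
\]
By \eqref{eq:xi}, these two strictly dominant weights lie in $\Lambda+\rho$. Thus $\ulb$ is dominant and integral, and $\chi=\eta_y$. Equation~\eqref{eq:eta} forces both choices.
\end{proof}

The element $y$ is denoted by $w_\xi$ in \cite{RZ}, and $\ulb$ is the coefficient weight used there.

\section{\bf Intertwining operators and the rank-one computation}

Let $E$ be a finite-dimensional representation of $C$. We view $(I(\eta)\otimes E)^C$ as a space of $E$-valued functions on $G$, on which $\T_w(\eta)$ acts componentwise. Let $E[\eta^{-1}]$ be the subspace on which $T_c$ acts by $\eta^{-1}$. Since $G=BC$ and $B\cap C=T_c$, evaluation at the identity is an isomorphism
\begin{equation}\label{eq:frobenius}
 (I(\eta)\otimes E)^C\xrightarrow{\ \sim\ }E[\eta^{-1}].
\end{equation}
Its inverse sends $v$ to the function
\[
 F_{\eta,v}(bk)=(\delta_B^{1/2}\eta)(b)\,k^{-1}v\qquad(b\in B,\ k\in C).
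\]
Call a nonzero vector of $T_c$-weight $\kappa$ {\it extremal} if, for each root $\beta$, at least one of $\kappa\pm\beta$ is not a weight of $E$. If $v$ is extremal, so is $\dot wv$.

\begin{prop}\label{prop:extremal}
Let $v\in E[\eta^{-1}]$ be extremal. In the range of convergence given in {\rm(D)},
\[
 \T_w(\eta)F_{\eta,v}=c_w(\eta)\,F_{{}^w\eta,\,\dot wv},\qquad
 c_w(\eta):=\prod_{\beta\in\Phi(w)}\frac{2\pi}{A(\eta\circ\beta^\vee)}.
\]
\end{prop}

\begin{proof}
If $w=w_1s_\alpha$ and the lengths add, then $\dot w=\dot w_1\dot s_\alpha$ and $\Phi(w)=\{\alpha\}\sqcup s_\alpha\Phi(w_1)$. By (D) and induction on the length, we may therefore assume $w=s_\alpha$. The function $F'=\T_{s_\alpha}(\eta)F_{\eta,v}$ belongs to $(I({}^{s_\alpha}\eta)\otimes E)^C$, so $F'(1)=\dot s_\alpha F'(\dot s_\alpha)$. By \eqref{eq:frobenius}, it suffices to show that $F'(\dot s_\alpha)=c_{s_\alpha}(\eta)v$.

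Put $\Delta=(1+|u|^2)^{1/2}$. The element $\dot s_\alpha^{-1}x_\alpha(u)\dot s_\alpha$ is the image under $\varphi_\alpha$ of
\[
 \begin{pmatrix}1&0\\-u&1\end{pmatrix}
 =\begin{pmatrix}\Delta^{-1}&-\bar u\Delta^{-1}\\0&\Delta\end{pmatrix}k_u,
 \qquad
 k_u=\frac1\Delta\begin{pmatrix}1&\bar u\\-u&1\end{pmatrix}\in\SU(2).
\]
Since $\langle\rho,\alpha^\vee\rangle=1$, this gives
\[
 F'(\dot s_\alpha)=\int_\C\Delta^{-(p_\alpha+p'_\alpha+2)}\,\varphi_\alpha(k_u)^{-1}v\,du.
\]
Because $v$ is extremal, it is a highest- or lowest-weight vector for $\varphi_\alpha(\SU(2))$. It therefore generates a copy of $\Sym^D(\C^2)$, with $D=|p_\alpha-p'_\alpha|$, in which it may be identified with $e_1^D$ or $e_2^D$. In these two cases, $\varphi_\alpha(k_u)^{-1}v$ equals
\[
 \Delta^{-D}(e_1+ue_2)^D\qquad\text{or}\qquad\Delta^{-D}(e_2-\bar ue_1)^D.
\]
In both cases, its average over the argument of $u$ is $\Delta^{-D}v$. With $A=A(\eta\circ\alpha^\vee)$, we obtain
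\[
 F'(\dot s_\alpha)=\left(\int_\C(1+|u|^2)^{-A-1}\,du\right)v=\frac{2\pi}{A}\,v.\qedhere
\]
\end{proof}

\section{\bf Main theorem}

\subsection{The arithmetic theorem}
Keep the data of \S\ref{sec:data}. When $s_0$ is hyper-critical, Lemma~\ref{lem:comb} provides $\ulb$ and $y$ with $\chi=\eta_y$ and $\tilde\chi=\eta_{w_Py}$. We put $J_\chi=J_y$ and $J_{\tilde\chi}=J_{w_Py}$, where the cochains $J_y$ are those of \cite{RZ}; their definition is recalled in \eqref{eq:J} below.

\begin{thm}\label{thm:main}
Suppose that $s_0$ is hyper-critical.
\begin{enumerate}
\item The smooth representations $\Pi$ and $\widetilde\Pi$ are irreducible. The family $\Tst(s)$ is holomorphic at $s_0$, and $\Tst(s_0):\Pi\to\widetilde\Pi$ is an isomorphism. It induces isomorphisms on $(\g,K)$-cohomology with coefficients in $V_\ulb$ in all degrees.
\item The cohomology of $\Pi\otimes V_\ulb$ and of $\widetilde\Pi\otimes V_\ulb$ vanishes below degree $q_0$. In degree $q_0$ these spaces are one-dimensional, spanned by $[J_\chi]$ and $[J_{\tilde\chi}]$, respectively.
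\item For some $a\in\{\pm1\}\subset\Q^\times$,
\[
 \Tst^\bullet(s_0)[J_\chi]
 =a\left(\prod_j\frac{L_\C(js_0,\tau,r_j)}{L_\C(1+js_0,\tau,r_j)}\right)[J_{\tilde\chi}].
\]
\end{enumerate}
\end{thm}

\subsection{Strategy of the proof}
We write the cochains $J_y$ in the form $F_{\eta_y,h_y}$, and show that the vectors $h_y$ are extremal and are permuted, up to sign, by the Weyl representatives. Proposition~\ref{prop:extremal} then computes the operator on $J_y$. Irreducibility extends holomorphy and invertibility from the components of $J_y$ to the whole principal series. In the next two subsections, $\ulb$ is any dominant integral weight and $y,w$ are arbitrary elements of $W$.

\subsection{The generators in bottom-degree cohomology}
Let $\fk$ be the complexified Lie algebra of $K$, and put $\fp=\g/\fk$. The map $(X,\overline Y)\mapsto X-\theta Y$ induces a complex-linear $C$-equivariant isomorphism $\fp\simeq\g_0/\fz_0$. It maps $\ft$ onto $\ft_0/\fz_0$. On the basis of $\fn$ formed by the absolute root vectors, it is given by
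\begin{equation}\label{eq:fold}
 (X_\beta,0)\longmapsto X_\beta,\qquad(0,\overline{X_\beta})\longmapsto X_{-\beta}
 \qquad(\beta\in\Phi^+).
\end{equation}
Thus $\fp=\fn\oplus\ft_0/\fz_0$. For $\beta\in\Phi$, let $X_\beta^*\in\fp^*$ extract the coefficient of $X_\beta$. These forms make up the dual basis of $\fn^*$, extended by zero on $\ft$. Put
\[
 E^i=\textstyle\bigwedge^i\fp^*\otimes V_\ulb,\qquad E=\bigoplus_iE^i.
\]
The center acts trivially on $I(\eta_y)\otimes V_\ulb$, because $d(\delta_B^{1/2}\eta_y)+\ulb$ is an integral combination of absolute roots. So the relative cochains are
\begin{equation}\label{eq:cochains}
 \mathcal C^i(\g,K;I(\eta_y)\otimes V_\ulb)=(I(\eta_y)\otimes E^i)^C\simeq E^i[\eta_y^{-1}].
\end{equation}

We now recall the generators of \cite[\S8.2.2]{RZ}. Put $\ulw=(yw_G,y)\in W\times W$. Let $\omega_y\in\bigwedge^\bullet\fn^*$ be the exterior product, in a fixed order, of the dual basis vectors indexed by the positive absolute roots that $\ulw^{-1}$ makes negative. Kostant's cochain and the prescribed generator are
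\begin{equation}\label{eq:J}
 h_y=\omega_y\otimes(yw_G)^{\textstyle\cdot}\,v_\lambda\otimes\overline{\dot yv_{\lambda'}},
 \qquad J_y=F_{\eta_y,h_y}.
\end{equation}
In other words, $J_y$ is the cochain whose value at the identity is $h_y$, extended by zero on $\ft$. This makes sense because, for $\underline\rho=(\rho,\rho)$, the $T$-weight of $h_y$ in $\bigwedge^\bullet\fn^*\otimes V_\ulb$ is
\begin{equation}\label{eq:weight}
 (\ulw\,\underline\rho-\underline\rho)+\ulw\,\ulb=-d(\delta_B^{1/2}\eta_y).
\end{equation}

\begin{lemma}\label{lem:generators}
\leavevmode
\begin{enumerate}
\item One has $h_y\in E^{q_0}$ and $\dot wh_y=\pm h_{wy}$.
\item The vector $h_y$ is extremal, and $E[\eta_y^{-1}]=\bigwedge^\bullet(\ft_0/\fz_0)^*\wedge h_y$.
\item The cochain $J_y$ is closed. The space $H^i(\g,K;I(\eta_y)\otimes V_\ulb)$ is zero for $i<q_0$, and has basis $[J_y]$ for $i=q_0$.
\end{enumerate}
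\end{lemma}

\begin{proof}
(1) For $\beta>0$, the covector dual to $(X_\beta,0)$ occurs in $\omega_y$ exactly when $w_Gy^{-1}\beta<0$, that is, when $\beta\in y\Phi^+$. The covector dual to $(0,\overline{X_\beta})$ occurs exactly when $y^{-1}\beta<0$, that is, when $-\beta\in y\Phi^+$. By \eqref{eq:fold},
\begin{equation}\label{eq:omega}
 \omega_y=\pm\bigwedge_{\beta\in y\Phi^+}X_\beta^*.
\end{equation}
This form has degree $q_0$. By \eqref{eq:tits}, $\dot w$ carries each of the three factors of $h_y$ to the corresponding factor of $h_{wy}$, up to sign, since an element of $T$ of order at most two acts on a weight vector by $\pm1$.

(2) Order the weights of $T_c$ by the positive system $y\Phi^+$. Each of $\bigwedge^\bullet\fp^*$, $V_\lambda$ and $\overline{V_{\lambda'}}$ has a smallest weight, namely $-2y\rho$, $yw_G\lambda$ and $-y\lambda'$. By \eqref{eq:omega}, the corresponding weight spaces are
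\[
 \textstyle\bigwedge^\bullet(\ft_0/\fz_0)^*\wedge\omega_y,\qquad
 \C\,(yw_G)^{\textstyle\cdot}\,v_\lambda,\qquad \C\,\overline{\dot yv_{\lambda'}}.
\]
So $E$ has a smallest weight $\kappa$, whose weight space is the tensor product of these three spaces. This space contains $h_y$, whence $\kappa=\eta_y^{-1}|_{T_c}$. No $\kappa-\beta$ with $\beta\in y\Phi^+$ is a weight of $E$, so $h_y$ is extremal.

(3) By (2) and \eqref{eq:cochains}, there are no nonzero cochains below degree $q_0$, and $J_y$ spans the cochains of degree $q_0$. It remains to prove $dJ_y=0$. The map $f\mapsto f(1)$ on $I(\eta_y)$ is $B$-equivariant. Hence evaluation at the identity, followed by pullback to $\fb$, is a map of complexes into $\mathcal C^\bullet(\fb;\C_{\delta_B^{1/2}\eta_y}\otimes V_\ulb)$. It sends $J_y$ to $1\otimes h_y$. This cochain is $\ft$-invariant by \eqref{eq:weight}, and it is killed by the contraction $\iota_H$ for each $H\in\ft$. Cartan's formula gives $\iota_H\,d(1\otimes h_y)=0$. Since $\fb$ maps onto $\fp$, it follows that $(dJ_y)(1)$ is killed by contraction with $\ft_0/\fz_0$. By (2), however, $(dJ_y)(1)=\ell\wedge h_y$ for some $\ell\in(\ft_0/\fz_0)^*$, and $\iota_H(\ell\wedge h_y)=\ell(H)h_y$. Thus $\ell=0$ and $dJ_y=0$.
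\end{proof}

\subsection{Regularity of the intertwining operators}\label{sec:regularity}

\begin{prop}\label{prop:general}
Suppose $\langle\gamma,\beta^\vee\rangle>0$ for all $\beta\in\Phi(w)$. Then $\T_w(\eta_y|\gamma|^s)$ is holomorphic at $s=0$. Its value there is a topological isomorphism $\mathcal T:I(\eta_y)\to I(\eta_{wy})$, and
\begin{equation}\label{eq:cocycle}
 \mathcal TJ_y=a\,c_w(\eta_y)\,J_{wy},
\end{equation}
where $a=\pm1$ is the sign defined by $\dot wh_y=a\,h_{wy}$.
\end{prop}

\begin{proof}
Restrict all functions to $C$, and write $\mathcal T(s)=\T_w(\eta_y|\gamma|^s)$. The restriction of $F_{\eta_y|\gamma|^s,h_y}$ is $J_y|_C$ for every $s$. By Proposition~\ref{prop:extremal} and Lemma~\ref{lem:generators},
\begin{equation}\label{eq:family}
 \mathcal T(s)(J_y|_C)=a\left(\prod_{\beta\in\Phi(w)}
 \frac{2\pi}{A(\eta_y\circ\beta^\vee)+s\langle\gamma,\beta^\vee\rangle}\right)J_{wy}|_C.
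\end{equation}
This holds for large $\operatorname{Re}s$, and then as a meromorphic identity by (D). Each $A(\eta_y\circ\beta^\vee)$ is the larger of two nonzero integers of opposite signs, so it is positive. Hence the right side of \eqref{eq:family} is holomorphic and nonzero at $s=0$.

Suppose that $\mathcal T(s)$ has a pole of order $m>0$ at $s=0$. The $G$-actions depend holomorphically on $s$, so $\lim_{s\to0}s^m\mathcal T(s)$ is a nonzero continuous intertwining operator on $I(\eta_y)$. By \eqref{eq:family}, it kills the scalar components of $J_y$. This contradicts the irreducibility of $I(\eta_y)$. Therefore $\mathcal T(s)$ is holomorphic at $0$, and \eqref{eq:family} specializes to \eqref{eq:cocycle}.

Since $\Phi(w^{-1})=-w\Phi(w)$, the same argument applies to $(wy,w^{-1},-w\gamma)$ in place of $(y,w,\gamma)$. It gives a continuous intertwining operator $\mathcal T':I(\eta_{wy})\to I(\eta_y)$ sending $J_{wy}$ to a nonzero multiple of $J_y$. So $\mathcal T'\mathcal T$ and $\mathcal T\mathcal T'$ multiply the components of $J_y$ and $J_{wy}$, respectively, by the same nonzero scalar. Their eigenspaces are closed and invariant. By irreducibility both composites equal that scalar, and $\mathcal T$ has a continuous inverse.
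\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:comb}, $\Pi=I(\eta_y)$ and $\widetilde\Pi=I(\eta_{w_Py})$, so both are irreducible. We have $\Tst(s)=\T_{w_P}(\eta_y|\gamma_P|^{s-s_0})$ and $\Phi(w_P)=\Phi(P)$. Thus Proposition~\ref{prop:general} applies with $w=w_P$ and $\gamma=\gamma_P$. It gives~(1), because an isomorphism of representations induces an isomorphism of cochain complexes. Assertion~(2) is Lemma~\ref{lem:generators}(3). Finally, \eqref{eq:ratio} and \eqref{eq:shift} give
\[
 c_{w_P}(\chi)=\prod_{\beta\in\Phi(P)}\frac{L_\C(0,\chi\circ\beta^\vee)}{L_\C(1,\chi\circ\beta^\vee)}
 =\prod_j\frac{L_\C(js_0,\tau,r_j)}{L_\C(1+js_0,\tau,r_j)},
\]
so (3) follows from \eqref{eq:cocycle}.
\end{proof}

\begin{exam}[The sign for $\SL_2(\C)$]
Take $V_\ulb=\Sym^{r-1}(\C^2)\otimes\overline{\Sym^{t-1}(\C^2)}$, so that $\eta_1(\alpha^\vee(z))=z^r\bar z^{-t}$. Then
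\[
 h_1=X_\alpha^*\otimes e_2^{r-1}\otimes\overline{e_1^{t-1}},\qquad
 h_{s_\alpha}=X_{-\alpha}^*\otimes e_1^{r-1}\otimes\overline{e_2^{t-1}}.
\]
The element $\dot s_\alpha$ sends $e_1,e_2,X_\alpha^*$ to $e_2,-e_1,-X_{-\alpha}^*$, so $\dot s_\alpha h_1=(-1)^rh_{s_\alpha}$. Formula~\eqref{eq:cocycle} becomes $\mathcal TJ_1=(-1)^r(2\pi/r)J_{s_\alpha}$. This agrees with the scalar found in \cite[\S8.5]{RZ}.
\end{exam}

\end{document}
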